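\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Geom}{Geom}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}

\title[Multipoint distributions of stationary half-space LPP]{Multipoint Distributions of Stationary Half-space Geometric Last Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
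We compute the joint distribution, along any down-right path, of half-space geometric last passage percolation started from a two-parameter stationary measure with no random shift at the origin. One formula covers the whole phase diagram. We find its limit under KPZ scaling and prove that this limit gives the fixed-time distributions of the stationary half-space KPZ fixed point. We also show that, for a given drift parameter, the law of the entire process on the diagonal does not depend on the boundary parameter.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A growth model of the Kardar--Parisi--Zhang (KPZ) class on a half-line feels its boundary through one parameter. For each value of that parameter there is a family of stationary measures, indexed by the slope at infinity, and most of them are not random walks \cite{BC}. Stationarity describes height differences at a fixed time, but it does not give the law of the height itself. For the measures that are not random walks, that law has so far been computed rigorously only at a single point of the boundary \cite{Zeng,OZ}.

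In this paper we compute it jointly at any number of points, first for geometric last passage percolation (LPP) and then for the half-space KPZ fixed point.

\subsection{The model and its stationary initial conditions}
Write $\Geom(p)$ for the law with weights $(1-p)p^k$, $k\ge0$. Fix a bulk parameter $a\in(0,1)$ and a boundary parameter $r\in[0,1/a)$. Take independent weights $\omega_{n,m}\sim\Geom(a^2)$ for $n>m\ge1$ and $\omega_{n,n}\sim\Geom(ra)$ for $n\ge1$. From initial data $G(n,0)$, $n\ge0$, independent of the weights, define
\begin{equation}\label{rec}
\begin{aligned}
G(n,m)&=\omega_{n,m}+\max\{G(n-1,m),G(n,m-1)\},&& n>m\ge1,\\
G(n,n)&=\omega_{n,n}+G(n,n-1),&& n\ge1.
\end{aligned}
\end{equation}
In \cite{Zeng,OZ} our $a$ is called $\sqrt q$, and both coordinates are larger by one.

\begin{defin}\label{def:I}
Let $s\in(a,1/a)$ and $r\in[0,1/s]$. Let $R_1$ and $R_2$ be random walks started at $0$ with $\Geom(a/s)$ and $\Geom(as)$ steps. Let $Y\sim\Geom(rs)$, with $Y=\infty$ if $rs=1$. Taking these three independent, set
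\[
\mathcal I_{r,s}(n)=R_2(n)+\max\Big\{0,\ \max_{1\le k\le n}\big(R_1(k)-R_2(k-1)-Y\big)\Big\}.
\]
\end{defin}

From now on $G(n,0)=\mathcal I_{r,s}(n)$. In particular $G(0,0)=0$, so there is no random shift.

\subsection{Phase diagram}
The law of $\mathcal I_{r,s}$ is stationary: $G(m+\cdot,m)-G(m,m)$ has this law for every $m$ \cite[Proposition 3.2]{BC}. The High density phase corresponds to $s<1$, $rs<1$, and the Maximal current phase to $s=1$, $r<1$. The Low density phase corresponds to $rs=1$, $r\ge1$. On the lines $rs=1$ and $r=s$ the initial condition is a random walk, and the model is called product stationary. The classification of the extremal stationary measures by this diagram, conjectured in \cite{Zeng}, is the subject of \cite{DSY}. Our formulas need no distinction between the phases.

\subsection{Main results}
A \emph{down-right path from $(N,N)$} is a sequence $p_0=(N,N),p_1,\dots,p_K$ in $\{(n,m):0\le m\le n\}$ with steps $(1,0)$ or $(0,-1)$. A \emph{barrier} is a vector $d\in(\Z\cup\{\infty\})^{K+1}$ with $d_K<\infty$. Adding a number to a vector means adding it to every entry.

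\begin{thm}\label{thm:finite}
Let $s\in(a,1/a)$, $r\in[0,1/s]$ and $N\ge0$. For every down-right path from $(N,N)$ and every barrier $d$,
\[
\Pb\big(G(p_j)\le d_j,\ 0\le j\le K\big)=\Psi(d)-\Psi(d-1),
\]
where $\Psi$ is the Pfaffian series of Definition \ref{def:finite}.
\end{thm}

Put $c_0=2a(1+a)/(1-a)^3$ and $\eps=(c_0N/2)^{-1/3}$. In the next theorem all parameters may depend on $N$. The reader may think of $a$ as fixed; the freedom to let $a\to1$ is needed only in Section \ref{sec:fp}.

\begin{thm}\label{thm:limit}
Let $N\to\infty$ with $a$ and $N(1-a)$ bounded away from zero. Suppose that $rs\le1$ and
\[
\eps^{-1}\log s\to\sigma\in\R,\qquad \eps^{-1}\log r\to\rho\in[-\infty,-\sigma].
\]
Fix $0\le\tau_1<\dots<\tau_k$. Let $(n_i,m_i)$ be points on a down-right path from $(N,N)$ such that
\[
\frac{a\,\eps^2}{2(1-a)^2}\,(n_i-m_i)\to\tau_i ,
\]
with $n_1=m_1$ if $\tau_1=0$. Then the random variables
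\[
H_N^{(i)}=\eps\Big(G(n_i,m_i)-\frac{a(n_i+m_i)}{1-a}\Big),\qquad 1\le i\le k,
\]
converge jointly in law. The limiting distribution function is
\begin{equation}\label{limitF}
F_{\rho,\sigma}(\tau;\xi)=\partial_y\wt\Psi(\xi+y)\big|_{y=0},\qquad \xi\in\R^k,
\end{equation}
where $\wt\Psi$ is given in Definition \ref{def:limit}.
\end{thm}

The parameters $(\rho,\sigma)$ are the $(\tilde r,\tilde s)$ of \cite{Zeng}. The value $\rho=-\infty$ includes the Maximal current phase with $r<1$ held fixed.

Let $B_1,B_2$ be Brownian motions with variance $2$ per unit time and drifts $-2\sigma$, $2\sigma$. Let $\mathsf Y$ be exponential with rate $-(\rho+\sigma)$, so that $\mathsf Y=0$ if $\rho=-\infty$ and $\mathsf Y=\infty$ if $\rho=-\sigma$. Let $\mathcal L^\rho$ be the half-space directed landscape of Dauvergne and Zhang \cite{DZ}. Take all four independent. The half-space KPZ fixed point with stationary initial condition is
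\begin{equation}\label{fp}
\begin{gathered}
\mathfrak h_{\rho,\sigma}(\tau,T)=\sup_{u\ge0}\big\{\mathfrak I(u)+\mathcal L^\rho(u,0;\tau,T)\big\},\\
\mathfrak I(u)=B_2(u)+\Big(\sup_{u'\le u}\big(B_1(u')-B_2(u')\big)-\mathsf Y\Big)_+ .
\end{gathered}
\end{equation}

\begin{thm}\label{thm:fp}
For all $\sigma\in\R$ and $\rho\in[-\infty,-\sigma]$,
\[
\Pb\big(\mathfrak h_{\rho,\sigma}(\tau_i,1)\le\xi_i,\ 1\le i\le k\big)=F_{\rho,\sigma}(\tau;\xi).
\]
\end{thm}

At a single diagonal point our formulas contain neither $r$ nor $\rho$. This is a case of a statement about all times at once.

\begin{thm}\label{thm:diag}
For fixed $s$, the law of the sequence $(G(n,n))_{n\ge0}$ is the same for all $r\in[0,1/s]$. For fixed $\sigma$, the finite-dimensional distributions of $T\mapsto\mathfrak h_{\rho,\sigma}(0,T)$ are the same for all $\rho\in[-\infty,-\sigma]$. In particular, each of these laws is that of a product stationary model.
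\end{thm}

We now compare with earlier work. Betea, Ferrari and Occelli found the one-point and multipoint distributions of product stationary exponential LPP \cite{BFO1,BFO2}. Barraquand, Krajenbrink and Le Doussal \cite{BKL} studied the two-parameter case for the KPZ equation by physics methods. Zeng \cite[Theorems 1.5 and 1.6]{Zeng} obtained the law of $G(N,N)+Y$ and its critical limit, with separate formulas for the three phases, and asked for the multipoint distribution. The log-gamma polymer is treated in \cite{ZZ}. In the two-parameter case all of these formulas contain a random shift that is correlated with the initial data.

The closest result is that of Occelli and Zeng \cite{OZ}. They removed the shift at one diagonal point and expressed the limit law as an integral of Fredholm Pfaffians, with kernels that depend on $\rho$. They left open the off-diagonal and multipoint distributions, and the identification with the KPZ fixed point. Theorems \ref{thm:finite}--\ref{thm:fp} settle these questions. Theorem \ref{thm:diag} shows that their High density and Maximal current laws do not in fact depend on $\rho$.

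We do not obtain a formula for points that fail to lie on one down-right path. For several times on the diagonal, Theorem \ref{thm:diag} only reduces the problem to the product stationary case.

\subsection{Our strategy}
The stationary model has two boundary rows, with parameters $s$ and $t=1/s$, and the row with parameter $t$ starts at height $-Y$. Our main observation is that this lowered row is produced by the signed specialization $p_k=t^k-r^k$ of the power sums in a Pfaffian Schur process. What remains of the corner is then an \emph{independent} geometric variable. The shift argument of \cite{BR00,FS,BFO1} removes it.

Signed specializations have been used in half-space models before, for example in \cite{He}. We encode the barrier by a random walk, an idea from \cite{MQR} that was carried to the half-space in \cite{Zhang}, and we work with a transform of the hitting law, in the spirit of \cite{BLL}. The exchange of the boundary parameter with a row parameter goes back to Baik and Rains \cite{BR01}. Further symmetries of this type are in \cite[Section 2]{DZ}. The intertwining behind Theorem \ref{thm:diag} belongs to that family, and we claim novelty only for its consequence.

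\subsection{Outline}
Sections \ref{sec:not} and \ref{sec:def} fix notation and define the distribution functions. Theorem \ref{thm:finite} is proved in Sections \ref{sec:finite} and \ref{sec:cont}. Sections \ref{sec:asy}, \ref{sec:fp} and \ref{sec:diag} prove Theorems \ref{thm:limit}, \ref{thm:fp} and \ref{thm:diag}. The appendix evaluates the formula in two small cases.

\section{Basic notations}\label{sec:not}

We write
\[
b(z,w)=\frac{z-w}{1-zw},\qquad h_x(z)=\frac{1-xz}{1-x/z},\qquad \beta_x(z)=\frac{1-xz}{z-x},\qquad [l]_u=\sum_{0\le i<l}u^i .
\]
Thus $[l]_u=0$ for $l\le0$. For a skew-symmetric kernel $A$, let $\Pf A(z_1,\dots,z_{2n})=\Pf[A(z_i,z_j)]$. The empty Pfaffian is $1$. A measure placed in an argument means integration of that argument, as in $A(\nu,z)=\int A(u,z)\,\nu(du)$. We shall use Schur's identity \cite{Ste} and Hadamard's bound:
\begin{gather}
\Pf b(z_1,\dots,z_{2n})=\prod_{i<j}b(z_i,z_j),\label{schur}\\
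|A_{ij}|\le\Phi_i\Phi_j\ \text{ for all }i,j\le2n\quad\Longrightarrow\quad|\Pf A|\le(2n)^{n/2}\prod_i\Phi_i.\label{had}
\end{gather}

Let $A,B$ be skew-symmetric kernels and let $\mu$ be a complex measure on a contour. Let each of $\nu,\nu'$ be the sum of a measure on the contour and one atom off it. For a number $\kappa$, define
\begin{equation}\label{series}
\mathcal S(A,B,\mu;\nu,\nu',\kappa)=\sum_{n\ge0}\frac1{(2n)!}\int\Pf A(z_1,\dots,z_{2n})\,\Pf B(\nu,\nu',z_1,\dots,z_{2n})\prod_{i=1}^{2n}\mu(dz_i),
\end{equation}
with the following convention: \emph{in the entry $B(\nu,\nu')$, the contribution of the pair of atoms is replaced by $\kappa$.} This is the Fredholm Pfaffian series of the pair $(A,B)$, bordered by two rows and columns. By \eqref{had} it converges absolutely when the entries are bounded by products of factors whose product is $|\mu|$-integrable.

\section{Definition of distribution functions}\label{sec:def}

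\subsection{Finite time distribution}
Fix the path and the barrier. For $a<|z|<1/a$, let $\mathbf P_z$ be the complex measure of total mass one on walks $S_0=0,S_1,\dots,S_K$ with the following independent increments. For $l\ge0$, the increment $S_j-S_{j-1}$
\begin{itemize}
\item equals $l$ with weight $(1-a/z)(a/z)^l$, if step $j$ of the path goes down;
\item equals $-l$ with weight $(1-az)(az)^l$, if step $j$ goes right.
\end{itemize}
For real $z>0$ this is a probability measure, and in general $|\mathbf P_z|$ is a multiple of $\mathbf P_{|z|}$. Set
\[
\zeta=\min_{0\le j\le K}(d_j+S_j).
\]
Let $\mathbf E_{z,w}$ denote integration of two copies $\zeta,\zeta'$ under $\mathbf P_z\otimes\mathbf P_w$. The kernel that carries the barrier is
\begin{equation}\label{chi}
\begin{gathered}
\chi(z,w)=\mathbf E_{z,w}\Big[(zw)^{\zeta\wedge\zeta'}\big(b(z,w)+D(z,w)\big)\Big],\\
D(z,w)=(w-r)[\zeta'-\zeta]_{rw}-(z-r)[\zeta-\zeta']_{rz}.
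\end{gathered}
\end{equation}

\begin{defin}\label{def:finite}
Let $t=1/s$. Let $\Gamma$ be a positively oriented simple contour around the origin in the annulus $a<|z|<\min(s,t)$. Put
\begin{gather}
\mu(dz)=\frac{z\,h_a(z)^N}{1-z^2}\,\frac{dz}{2\pi\I}\ \text{ on }\Gamma,\qquad \nu_u=\beta_u\,\mu+u\,h_a(u)^N\delta_u,\label{munu}\\
\kappa=(t-s)\big(\mathbf E_{s,t}[\zeta\wedge\zeta']+1-Nv\big)+\mathbf E_{s,t}[D(s,t)],\qquad v=\frac{as}{1-as}+\frac{at}{1-at}.\label{kappa}
\end{gather}
Then
\[
\Psi(d)=\frac{1}{t-s}\,\mathcal S(b,\chi,\mu;\nu_s,\nu_t,\kappa).
\]
The singularity at $s=1$ is removable, and $\Psi$ is defined there by continuity in $s$.
\end{defin}

\begin{lem}\label{lem:chi}
The expectations of $(zw)^{\zeta\wedge\zeta'}$ and $(zw)^{\zeta\wedge\zeta'}D(z,w)$ converge absolutely and are analytic for $a<|z|,|w|<1/a$ and complex $|r|<1/a$.
\end{lem}

\begin{proof}
If $\zeta=l>0$, the increments at the down steps add up to at least $l-d_K$. If $\zeta=l<0$, those at the right steps add up to at most $l-\min_jd_j$. Hence, locally uniformly in $z$,
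\begin{equation}\label{tail}
|\mathbf P_z|(\zeta=l)\le C(1+|l|)^K|z|^{-l}a^{|l|}.
\end{equation}
For $l\le l'$, the event $\{\zeta=l,\zeta'=l'\}$ therefore contributes at most a polynomial in $|l|+|l'|$ times
\[
a^{|l|+|l'|}|w|^{l-l'}\max(1,|rw|)^{l'-l}\le\big(a\max(1,|w|^{-1},|r|)\big)^{|l|+|l'|}.
\]
This is summable. The case $l>l'$ is symmetric.
\end{proof}

\subsection{Asymptotic limits}
Let $\mathfrak B$ be a driftless Brownian motion with variance $2$ per unit time. For complex $Z$, let $\wt{\mathbf P}_Z$ have density $e^{-Z\mathfrak B(\tau_k)-Z^2\tau_k}$ with respect to its law. Put $\tilde\zeta=\min_i(\xi_i+\mathfrak B(\tau_i))$, and let $\wt{\mathbf E}_{Z,W}$ integrate two copies $\tilde\zeta,\tilde\zeta'$ as before. Define
\begin{gather*}
\tilde b(Z,W)=\frac{W-Z}{W+Z},\qquad
\tilde\chi(Z,W)=\wt{\mathbf E}_{Z,W}\Big[e^{(Z+W)(\tilde\zeta\wedge\tilde\zeta')}\big(\tilde b(Z,W)+\wt D(Z,W)\big)\Big],\\
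\wt D(Z,W)=(W-\rho)\int_0^{(\tilde\zeta'-\tilde\zeta)_+}e^{(\rho+W)l}\,dl-(Z-\rho)\int_0^{(\tilde\zeta-\tilde\zeta')_+}e^{(\rho+Z)l}\,dl .
\end{gather*}
When $\rho=-\infty$ we take $\wt D=\sgn(\tilde\zeta'-\tilde\zeta)$, with $\sgn0=0$.

\begin{defin}\label{def:limit}
Choose $\delta_0>\max(|\sigma|,\tau_k)$. On the upward line $\operatorname{Re}Z=-\delta_0$, put
\begin{gather*}
\tilde\mu(dZ)=-\frac{e^{-Z^3/3}}{2Z}\,\frac{dZ}{2\pi\I},\qquad \tilde\nu_u=\frac{u+Z}{u-Z}\,\tilde\mu+e^{-u^3/3}\delta_u,\\
\tilde\kappa=-2\sigma\big(\wt{\mathbf E}_{\sigma,-\sigma}[\tilde\zeta\wedge\tilde\zeta']-\sigma^2\big)+\wt{\mathbf E}_{\sigma,-\sigma}[\wt D(\sigma,-\sigma)].
\end{gather*}
Then
\[
\wt\Psi(\xi)=-\frac1{2\sigma}\,\mathcal S(\tilde b,\tilde\chi,\tilde\mu;\tilde\nu_\sigma,\tilde\nu_{-\sigma},\tilde\kappa).
\]
The singularity at $\sigma=0$ is removable.
\end{defin}

For $Z=-x+\I y$ we have $|e^{-Z^3/3}|=e^{x^3/3-xy^2}$, while $|\wt{\mathbf P}_Z|$ has mass $e^{\tau_ky^2}$. The series therefore converges by \eqref{had}.

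\section{Finite time distribution of the stationary LPP}\label{sec:finite}

\subsection{The inhomogeneous model}
Let $r,x_1,x_2,\ldots\in[0,1)$. Define $\mathbf G$ by \eqref{rec}, with zero initial data and weights $\omega_{n,m}\sim\Geom(x_nx_m)$, $\omega_{n,n}\sim\Geom(rx_n)$. Write $\sch_{\lambda/\lambda'}$ for the skew Schur functions, and let $o(\lambda)=\lambda_1-\lambda_2+\lambda_3-\cdots$. We use the following description by a Pfaffian Schur process.

\begin{prop}[{\cite[Section 3, in particular Proposition 3.10]{BBCS}}]\label{prop:BBCS}
Let $P_0,\dots,P_K$ be a down-right path from $(L,L)$ that ends in row $m$. Then $(\mathbf G(P_j))_j$ is distributed as $(\lambda^j_1)_j$ under the probability measure on sequences of partitions proportional to
\[
r^{o(\lambda^0)}\,W_1\cdots W_K\;\sch_{\lambda^K}(x_1,\dots,x_m).
\]
Here $W_j=\sch_{\lambda^j/\lambda^{j-1}}(x_i)$ if step $j$ goes right into column $i$, and $W_j=\sch_{\lambda^{j-1}/\lambda^j}(x_i)$ if it goes down from row $i$.
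\end{prop}

\subsection{A Pfaffian series}
Fix $R\in(a,1)$. Throughout this section, $\mu$ is given by \eqref{munu} on the circle $|z|=R$, and $0\le r<R$. For a bounded function $\varphi$ on the circle, put
\[
\mathsf F(\varphi)=\sum_{n\ge0}\frac1{(2n)!}\int\Pf b(z_1,\dots,z_{2n})\Pf\chi(z_1,\dots,z_{2n})\prod_{i=1}^{2n}\frac{\varphi(z_i)}{z_i^2}\,\mu(dz_i).
\]

\begin{prop}\label{prop:pos}
Let $X$ be a list of $\ell$ numbers in $[0,R)$, and let the parameters $x_1,x_2,\dots$ be $(X,a,a,\dots)$. Then
\[
\Pb\big(\mathbf G(p_j+(\ell,\ell))\le d_j,\ 0\le j\le K\big)=\mathsf F\Big(h_r\prod_{x\in X}h_x\Big).
\]
\end{prop}

\begin{proof}
Putting zeros in front of $X$ changes neither side. So we may assume that $L=\ell+N$ is even, and we may let it tend to infinity.

\emph{Step 1: a ratio of finite Pfaffians.}
The partitions in Proposition \ref{prop:BBCS} have at most $L$ parts. Encode $\lambda$ by the points $y_i=\lambda_i-i+1$ of $\mathbb Y=\{y\in\Z:y\ge1-L\}$. On $\ell^1(\mathbb Y)$ define
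\[
\langle f,g\rangle=\sum_{y,y'\in\mathbb Y}f(y)E(y,y')g(y'),\qquad E(y,y')=\sgn(y-y')\,r^{|y-y'|-1},\quad E(y,y)=0.
\]
Then $r^{o(\lambda)}=\Pf[E(y_i,y_j)]_{i,j\le L}$. This follows by induction, because the first two rows are proportional outside the first two columns.

Let $\Pi_j$ be multiplication by $\mathbf 1_{y\le d_j}$, and let
\[
Q_jf(y)=\sum_{l\ge0}a^lf(y\mp l),\qquad\text{so that}\qquad Q_j^{-1}f(y)=f(y)-af(y\mp1).
\]
The upper sign is for a down step, and $f=0$ off $\mathbb Y$. Identify $f$ with its generating function $\sum_yf(y)u^{y+L-1}$. Let $V_m$ be the space of functions $p(u)/\prod_{i\le m}(1-x_iu)$ with $\deg p<L$, and suppose the shifted path ends in row $m$.

By the Jacobi--Trudi and Cauchy--Binet formulas and de Bruijn's formula \cite{dB}, the total weight of our event is
\[
\Pf\big[\langle\mathcal Tf_k,\mathcal Tf_l\rangle\big]_{k,l\le L},\qquad \mathcal T=\Pi_0Q_1\Pi_1\cdots Q_K\Pi_K,
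\]
where $f_k=u^{L-k}/\prod_{i\le m}(1-x_iu)$ is a basis of $V_m$. The normalizing constant is the same expression without the $\Pi_j$.

A down step from row $i$ maps $V_{i-1}$ onto $V_i$. A right step maps each $V_i$ with $i\le L$ onto itself, since $V_i$ is invariant under $f\mapsto(f(u)-f(0))/u$. Thus $Q_1\cdots Q_K$ maps $V_m$ onto $V_L$. With $T=\mathcal TQ_K^{-1}\cdots Q_1^{-1}$, the probability equals
\begin{equation}\label{ratio}
\Pf[\langle T\phi_k,T\phi_l\rangle]\big/\Pf[\langle\phi_k,\phi_l\rangle]
\end{equation}
for any basis $(\phi_k)$ of $V_L$.

\emph{Step 2: contour integrals.}
Let $e_z(y)=z^{y+L-1}$. Summing geometric series gives
\[
(1-rz)(1-rw)\langle e_z,e_w\rangle=b(z,w).
\]
Define the function $\Delta_L$, analytic for $|z|,|w|<1$, by
\[
(1-rz)(1-rw)\langle Te_z,Te_w\rangle=b(z,w)-\Delta_L(z,w).
\]
The divided differences of $z\mapsto e_z$ at $x_1,\dots,x_L$ form a basis of $V_L$. So, with $T$ held fixed, \eqref{ratio} is the limit of its values for distinct $x_i$. For distinct $x_i$, write $b_{ij}=b(x_i,x_j)$. The expansion of the Pfaffian of a sum and \eqref{schur} give
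\begin{align*}
\frac{\Pf(b-\Delta_L)(x_1,\dots,x_L)}{\Pf b(x_1,\dots,x_L)}
&=\sum_{|J|\text{ even}}\frac{(-1)^{|J|/2}\Pf\Delta_L(x_J)}{\prod_{i<j\in J}b_{ij}\prod_{i\in J,\,j\notin J}b_{ij}}\\
&=\sum_{|J|\text{ even}}\Pf b(x_J)\Pf\Delta_L(x_J)\prod_{i\in J}\prod_{j\ne i}b_{ij}^{-1}.
\end{align*}
The product $\prod_{j\neq i}b_{ij}^{-1}$ is the residue at $x_i$ of $(1-z^2)^{-1}\prod_{j\le L}\beta_{x_j}(z)$. Since $\beta_x(z)=h_x(z)/z$, the probability equals
\begin{equation}\label{Lseries}
\sum_{n\ge0}\frac1{(2n)!}\oint_{|z_i|=R}\Pf b(z_1,\dots,z_{2n})\Pf\Delta_L(z_1,\dots,z_{2n})\prod_{i=1}^{2n}\frac{\prod_{j\le L}h_{x_j}(z_i)}{z_i^L(1-z_i^2)}\,\frac{dz_i}{2\pi\I}.
\end{equation}
By continuity this also holds when some of the $x_i$ coincide.

\emph{Step 3: the limit $L\to\infty$.}
Telescoping gives
\[
1-T=\sum_{j=0}^K\Pi_0Q_1\cdots\Pi_{j-1}Q_j(1-\Pi_j)Q_j^{-1}\cdots Q_1^{-1}.
\]
When $L$ is large, the operators $Q_i^{-1}$ act on $e_z$ near the sites $y>d_j$ as multiplication by $1-az^{\mp1}$. Hence, for $|z|=R$,
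\[
(1-T)e_z(y)=z^{y+L-1}\,\mathbf P_z(A_{y,L}).
\]
Here $A_{y,L}$ is the event that the walk $y-S_j$ exceeds the barrier and stays in $\mathbb Y$ until it first does so. These events increase to $\{\zeta<y\}$ as $L\to\infty$. Therefore
\[
\frac{(zw)^{1-L}\Delta_L(z,w)}{(1-rz)(1-rw)}\longrightarrow\mathbf E_{z,w}\sum_{y>\zeta\text{ or }y'>\zeta'}z^yw^{y'}E(y,y').
\]
The convergence is uniform on $|z|=|w|=R$. Indeed, since $r<R$, the sums are dominated by $C\sum_{y\in\Z}R^{2y}\,\mathbf P_R(\zeta<y)$, which is finite by \eqref{tail}.

Suppose $\zeta\le\zeta'$. The last sum is the sum over $\max(y,y')>\zeta$ minus the sum over $y\le\zeta<y'\le\zeta'$. It equals
\[
\frac{(zw)^{\zeta+1}b(z,w)}{(z-r)(w-r)}+\frac{(zw)^{\zeta+1}[\zeta'-\zeta]_{rw}}{z-r}.
\]
The case $\zeta>\zeta'$ follows by antisymmetry. So $(zw)^{1-L}\Delta_L(z,w)\to h_r(z)h_r(w)\chi(z,w)$. By \eqref{had} we may pass to the limit in \eqref{Lseries}, which proves the proposition.
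\end{proof}

\subsection{From inhomogeneous to stationary}
We need the geometric form of the Burke property; compare \cite{BCS}.

\begin{lem}\label{lem:burke}
If $A\sim\Geom(\alpha)$, $Y\sim\Geom(\gamma)$ and $Y'\sim\Geom(\alpha\gamma)$ are independent, then the pair $\big((A-Y)_++Y',\,(Y-A)_++Y'\big)$ has the law of $(A,Y)$.
\end{lem}

\begin{proof}
The minimum $A\wedge Y$ is $\Geom(\alpha\gamma)$ and is independent of $A-Y$. Replacing $Y'$ by $A\wedge Y$ gives the pair $(A,Y)$.
\end{proof}

We now let $t\in(0,1/a)$ be a free parameter with $t\ge r$. Let $G^t$ be the solution of \eqref{rec} with the initial condition of Definition \ref{def:I}, modified so that $R_1$ has $\Geom(at)$ steps and $Y\sim\Geom(r/t)$. Thus $G^{1/s}=G$. Set
\begin{equation}\label{Psit}
\Psi_t(d)=\sum_{l\ge0}(st)^l\,\Pb\big(G^t(p_j)\le d_j-l,\ 0\le j\le K\big).
\end{equation}
The sum is finite, because $G^t\ge0$.

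\begin{prop}\label{prop:signed}
If $0<r<t<R$ and $0<s<R$, then $(1-st)\Psi_t(d)=\mathsf F(h_sh_t)$.
\end{prop}

\begin{proof}
\emph{Step 1: a signed specialization.}
Apply Proposition \ref{prop:pos} with $X=(X_0,s)$, where $X_0$ has length $\ell_0$. Let $n$ be the column of $p_K$. Condition on the profile $g_k=\mathbf G(\ell_0+k,\ell_0)$, $0\le k\le n+1$. The columns involved have parameters $c_1=s$ and $c_2=\dots=c_{n+1}=a$. The conditional probability $\mathcal P(g)$ of our event does not depend on $X_0$, and it vanishes unless $g_{n+1}\le d_K$. Proposition \ref{prop:BBCS} gives
\begin{equation}\label{symid}
\sum_gW(g)\mathcal P(g)=\mathsf F\Big(h_rh_s\prod_{x\in X_0}h_x\Big)\sum_gW(g),
\end{equation}
where
\[
W(g)=\sum_{\lambda^k_1=g_k\ \text{for all }k}r^{o(\lambda^0)}\prod_{k=1}^{n+1}\sch_{\lambda^k/\lambda^{k-1}}(c_k)\;\sch_{\lambda^{n+1}}(X_0).
\]

Let $\mathsf p_k$ be the power sums of $X_0$. Then $\prod_{x\in X_0}h_x(z)=\exp\sum_k\mathsf p_k(z^{-k}-z^k)/k$. Replace $X_0$ by $uX_0$ and expand \eqref{symid} in $u$. Each coefficient is a polynomial identity in finitely many $\mathsf p_k$, and it holds for all finite lists $X_0$ in $[0,R)$. It therefore holds identically, and we may substitute $\mathsf p_k=t^k-r^k$.

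Under this substitution $\prod_{x\in X_0}h_x$ becomes $h_t/h_r$. The Schur function $\sch_\lambda$ becomes zero unless $\lambda$ is empty or a hook, and for hooks
\begin{equation}\label{hook}
\sch_{(m,1^l)}=(t-r)\,t^{m-1}(-r)^l,\qquad m\ge1;
\end{equation}
see \cite[I.3, Example 23]{Mac}. By \eqref{hook} and \eqref{had}, both sides of \eqref{symid} are then analytic in a neighbourhood of $|u|\le1$. So the identity holds at $u=1$, with the factor $\mathsf F(h_sh_t)$ on the right.

\emph{Step 2: the specialized profile is a probability measure.}
All the $\lambda^k$ are now hooks or empty. Write
\[
\sch_{\lambda^{n+1}}=\sch_{\lambda^0}\prod_k\frac{\sch_{\lambda^k}}{\sch_{\lambda^{k-1}}}.
\]
For given $\lambda$, sum $\sch_{\lambda'/\lambda}(c)\,\sch_{\lambda'}/\sch_\lambda$ over $\lambda'$ with $\lambda'_1=m'$. If $\lambda_1=m\ge1$, the leg of the hook grows by $0$ or $1$, and the sum is $(1-rc)(ct)^{m'-m}$ for $m'\ge m$. If $\lambda$ is empty, the sum is $1$ for $m'=0$ and $(1-r/t)(ct)^{m'}$ for $m'\ge1$.

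These sums depend on $\lambda$ only through $\lambda_1$. After multiplication by $(1-tc)/(1-rc)$ they become the transition probabilities
\begin{equation}\label{chain}
\begin{gathered}
0\to0:\ \frac{1-tc}{1-rc},\qquad 0\to m'\ge1:\ \frac{1-tc}{1-rc}\,(t-r)\,t^{m'-1}c^{m'},\\
m\to m'\ge m\ge1:\ (1-tc)(ct)^{m'-m}.
\end{gathered}
\end{equation}
Let $\Sigma$ be a walk from $0$ with $\Geom(tc_k)$ steps, and let $Y\sim\Geom(r/t)$ be independent of it. By memorylessness, \eqref{chain} gives the transition probabilities of $(\Sigma_k-Y)_+$.

The chain starts at $0$. Indeed, $o(m,1^l)$ equals $m$ for even $l$ and $m-1$ for odd $l$. So for every $m\ge1$,
\[
\sum_{l\ge0}r^{o(m,1^l)}\sch_{(m,1^l)}=(t-r)(rt)^{m-1}\big(r-r+r^3-r^3+\cdots\big)=0 .
\]
Hence $\sum_gW(g)\ne0$, and the normalized $W$ is the law of $g_k=(\Sigma_k-Y)_+$.

\emph{Step 3: the corner.}
Write $A=\Sigma_1\sim\Geom(st)$ and $R_1(k)=\Sigma_{k+1}-A$. The row with parameter $s$ has a diagonal weight $Y'\sim\Geom(rs)$, followed by the steps of $R_2$. Put
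\[
\Omega=(A-Y)_++Y',\qquad \widehat Y=\Omega-A+Y=(Y-A)_++Y'.
\]
At distance $k$ from the diagonal, the passage time on this row is
\[
\Omega+R_2(k)+\max\Big\{0,\ \max_{1\le j\le k}\big(R_1(j)-R_2(j-1)-\widehat Y\big)\Big\}.
\]
Since $rs=(st)(r/t)$, Lemma \ref{lem:burke} shows that $\Omega\sim\Geom(st)$ and $\widehat Y\sim\Geom(r/t)$ are independent. Thus \eqref{symid} says that
\[
\mathsf F(h_sh_t)=\Pb\big(\Omega+G^t(p_j)\le d_j,\ 0\le j\le K\big),
\]
with $\Omega$ independent of $G^t$. This is the claim.
\end{proof}

\section{Analytic continuation}\label{sec:cont}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Fix $a<R_0<R<1$. To begin with, take $s\ne t$ in $(R_0,R)$ and $0<r<t$. We have
\[
h_s(z)h_t(z)/z^2=\beta_s(z)\beta_t(z),\qquad \beta_u(z)=-b(1/u,z),\qquad b(1/s,1/t)=b(s,t).
\]
By \eqref{schur}, with $\mathbf z=(z_1,\dots,z_{2n})$,
\[
b(s,t)\Pf b(\mathbf z)\prod_i\beta_s(z_i)\beta_t(z_i)=\Pf b(1/s,1/t,\mathbf z).
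\]
Insert this into $b(s,t)\mathsf F(h_sh_t)$ and expand along the first two rows. Either $1/s$ is paired with $1/t$, or they are paired with two variables $z_i,z_j$. Since $\Pf\chi(\mathbf z)$ is antisymmetric, all $2n(2n-1)$ choices of $(i,j)$ have the same integral as the choice $(1,2)$, whose sign is $-1$. Proposition \ref{prop:signed} now gives
\[
(t-s)\Psi_t(d)=\sum_{n\ge0}\frac1{(2n)!}\int\Pf b(\mathbf z)\Big(\Pf\chi(\beta_s\mu,\beta_t\mu,\mathbf z)-b(s,t)\Pf\chi(\mathbf z)\Big)\prod_i\mu(dz_i),
\]
with all integrals over $|z|=R$.

Shrink the contours to $|z|=R_0$. By Lemma \ref{lem:chi}, the only poles crossed are those of $\beta_s$ and $\beta_t$. Their residues are the atoms in \eqref{munu}. The term with $b(s,t)$ can be absorbed in the $(1,2)$ entry, so
\begin{equation}\label{cont}
(t-s)\Psi_t(d)=\mathcal S(b,\chi,\mu;\nu_s,\nu_t,\kappa_t),\qquad \kappa_t=st\,\big(h_a(s)h_a(t)\big)^N\chi(s,t)-b(s,t).
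\end{equation}

Next we show that $\kappa_t$ has no pole at $st=1$. We have
\[
h_a(s)h_a(t)=st\Big(1+\frac{(1-st)(1-a^2)}{(s-a)(t-a)}\Big)=1+(1-st)v+O\big((1-st)^2\big),
\]
where $v$ is evaluated at $t=1/s$ as in \eqref{kappa}. The part of $\kappa_t$ that contains $b(s,t)$ is
\[
\frac{s-t}{1-st}\;\mathbf E_{s,t}\Big[(st)^{1+\zeta\wedge\zeta'}\big(h_a(s)h_a(t)\big)^N-1\Big].
\]
The expectation is analytic and vanishes on $st=1$. So $\kappa_t$ is analytic across $st=1$, and its value there is the $\kappa$ of \eqref{kappa}. By Lemma \ref{lem:chi} and \eqref{had}, the right side of \eqref{cont} is analytic on the connected set
\[
R_0<|s|,|t|<1/R_0,\qquad |r|<1/a .
\]

Now consider the left side. The initial condition of $G^t$ is built from $R_2$ and the chain $(R_1-Y)_+$, which has the transition probabilities \eqref{chain} with $c=a$. The event in \eqref{Psit} depends on finitely many values of this chain, steps of $R_2$ and weights, and it bounds all of them. Hence $\Psi_t(d)$ is a polynomial in $s$, $t$, $r$ and $1/(1-ra)$. The same polynomial is valid up to $r=t$, where $Y=\infty$.

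Thus \eqref{cont} holds on the whole set above. Given $s\in(a,1/a)$, choose $R_0$ close to $a$ and put $t=1/s$. We obtain $\Psi=\Psi_{1/s}$. This is a Laurent polynomial in $s$, so the singularity at $s=1$ is removable. The circle may be deformed to $\Gamma$. Finally, \eqref{Psit} reads
\begin{equation}\label{PsiE}
\Psi(d)=\sum_{l\ge0}\Pb\big(G(p_j)\le d_j-l\ \text{for all }j\big)=\E\Big(1+\min_j\big(d_j-G(p_j)\big)\Big)_+ ,
\end{equation}
and the theorem follows by taking a difference.
\end{proof}

\section{Asymptotic analysis}\label{sec:asy}

Assume the hypotheses of Theorem \ref{thm:limit}. The point $(n_i,m_i)$ has index $j_i=n_i-m_i$ on the path, and we take $K=j_k$. Put
\[
d_{j_i}=\Big\lfloor\frac{a(n_i+m_i)}{1-a}+\frac{\xi_i}{\eps}\Big\rfloor,
\]
and $d_j=\infty$ for all other $j$. Write
\[
\eta=\frac{\eps}{1-a}\asymp N^{-1/3},\qquad M=\frac{2aN}{1-a}.
\]
Then $K\le C\eta^{-2}$ and $\eps^{-1}\le C\eta^{-4}$. We substitute $z=e^{\eps Z}$ and $w=e^{\eps W}$.

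For a large constant $\delta$, use the contour
\[
\mathcal C_N:\quad Z=-x+\I y,\qquad x=\delta\big(1+\log(1+y^2)\big),\qquad |y|\le\pi/\eps .
\]
On it $x=O(\log N)$. For large $N$ its image is therefore an admissible $\Gamma$ for every $s=e^{\eps\sigma}$ with complex $|\sigma|\le\delta-1$. Put $V=\eta^2y^2$. Below, $c$ and $C$ are positive constants independent of $N$ and $\delta$, and $N$ is large in terms of $\delta$.

\subsection{The weight}
\begin{lem}\label{lem:weight}
Locally uniformly in $Z$, we have $h_a(z)^Ne^{\eps MZ}\to e^{-Z^3/3}$. On $\mathcal C_N$,
\[
\big|h_a(z)^Ne^{\eps MZ}\big|\le\exp\Big(Cx^3-\frac{c\,xy^2}{1+V}\Big).
\]
\end{lem}

\begin{proof}
We have $\log h_a(e^u)=-2\sum_{l\ge1}a^l\sinh(lu)/l$ and $\sum_ll^2a^l=c_0/2$. Hence, for $|Z|\le c/\eta$,
\begin{equation}\label{taylor}
N\log h_a(z)+\eps MZ=-Z^3/3+O(\eta^2|Z|^5).
\end{equation}
This gives the limit. At the real point $-x$ it also gives the bound $e^{Cx^3}$.

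To leave the real axis, use
\begin{equation}\label{modulus}
|1-\alpha e^{\I\eps y}|^2=(1-\alpha)^2\big(1+\theta(\alpha)\big),\qquad \theta(\alpha)=\frac{2\alpha(1-\cos\eps y)}{(1-\alpha)^2}.
\end{equation}
With $\theta_\pm=\theta(ae^{\pm\eps x})$, this gives $|h_a(z)/h_a(|z|)|^2=(1+\theta_-)/(1+\theta_+)$. For $y\ne0$ we have $\theta_\pm\asymp V$ and $\log(\theta_+/\theta_-)\ge c\eta x$. By the convexity of $u\mapsto\log(1+e^u)$,
\[
\log\frac{1+\theta_+}{1+\theta_-}\ge\frac{\theta_-}{1+\theta_-}\log\frac{\theta_+}{\theta_-}\ge\frac{c\,\eta xV}{1+V}.
\]
Multiply by $N/2\asymp\eta^{-3}$ to finish the proof.
\end{proof}

\subsection{The kernel}
Write $\chi(z,w)=e^{\eps M(Z+W)}\chi_N(Z,W)$.

\begin{lem}\label{lem:kernel}
Let $Z\in\mathcal C_N$, and let $W$ lie on $\mathcal C_N$ or in the disc $|W|\le\delta-1$. Then $\chi_N(Z,W)\to\tilde\chi(Z,W)$ for fixed $Z,W$, and $|\chi_N(Z,W)|\le\Phi(Z)\Phi(W)$. Here $\Phi$ is bounded on the disc uniformly in $N$, and on $\mathcal C_N$ it is given by
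\[
\Phi(Z)=C(1+|Z|)\exp\Big(Cx^2+\frac{C\,y^2\big(1+\log(1+y^2)\big)}{1+V}\Big).
\]
Moreover, for $s=e^{\eps\sigma}$ with $|\sigma|\le\delta-1$, the number $\kappa$ is uniformly bounded and converges to $\tilde\kappa$.
\end{lem}

\begin{proof}
Let $\widehat S_j=S_j-\mathbf E_1S_j$. Under $\mathbf P_1$, the increments have mean $\pm a/(1-a)$ and variance $a/(1-a)^2$. The centering of $d$ gives
\[
\zeta=M+\zeta_N/\eps,\qquad \zeta_N=\min_i\big(\xi_i^N+\eps\widehat S_{j_i}\big),\qquad |\xi_i^N-\xi_i|\le\eps .
\]
The density of $\mathbf P_z$ with respect to $\mathbf P_1$ is
\[
\Lambda(Z)=e^{-\eps Z\widehat S_K}\big/\mathbf E_1e^{-\eps Z\widehat S_K}.
\]
Consequently, with a prime marking the second copy,
\begin{equation}\label{chiN}
\chi_N(Z,W)=\mathbf E_{1,1}\Big[\Lambda(Z)\Lambda'(W)\,e^{(Z+W)(\zeta_N\wedge\zeta_N')}\big(b(z,w)+D(z,w)\big)\Big].
\end{equation}
By Lyapunov's central limit theorem, $(\eps\widehat S_{j_i})_i$ converges in law to $(\mathfrak B(\tau_i))_i$, whatever the shape of the path. The moment generating function of a geometric variable gives
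\begin{equation}\label{mgf}
\mathbf E_1\exp\Big(A\max_i|\eps\widehat S_{j_i}|\Big)\le Ce^{CA^2},\qquad 0\le A\le c/\eta .
\end{equation}

\emph{Bounds.}
By \eqref{modulus} and Jensen's inequality,
\[
\big|\mathbf E_1e^{-\eps Z\widehat S_K}\big|\ge(1+CV)^{-K/2}.
\]
Since $K\le C\eta^{-2}$ and $V\le y^2$, the reciprocal is bounded by the $y$-dependent exponential in $\Phi$. Since $\operatorname{Re}(Z+W)\le-1$, we have $|1-zw|\ge c\eps$, and so
\[
|b(z,w)|\le C(1+|Z|)(1+|W|).
\]
Write $w-r=(w-1)+(1-r)$. If $r\le1$ then $(1-r)\sum_ir^i\le1$, and if $r>1$ then $r-1\le C\eps$. In both cases, for $l\ge0$,
\[
\big|(w-r)[l]_{rw}\big|\le C(1+|W|)\,e^{(C+|\operatorname{Re}W|)\eps l}.
\]
Inserting these estimates and \eqref{mgf} into \eqref{chiN} proves the bound.

\emph{Limits.}
Couple the walks so that they converge almost surely at the marked times. Then $\Lambda(Z)$ converges to the density of $\wt{\mathbf P}_Z$, and $b\to\tilde b$. If $\rho$ is finite, then $D\to\wt D$ by Riemann sums.

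Suppose $\rho=-\infty$, so that $(1-r)/\eps\to\infty$. Then
\[
(w-r)[l]_{rw}=\frac{w-r}{1-rw}\big(1-(rw)^l\big)\to1
\]
whenever $\eps l$ has a positive limit. Up to a null set, $\tilde\zeta=\tilde\zeta'$ occurs only if $\tau_1=0$ and both minima are attained at $i=1$ alone. Since $j_1=0$ in that case, $\zeta=\zeta'$ for large $N$ and $D=\wt D=0$. So $D\to\wt D$ here too. The bound \eqref{mgf} provides uniform integrability, and $\chi_N\to\tilde\chi$.

The same arguments apply to the two expectations in \eqref{kappa}. It remains to note that $(t-s)/\eps\to-2\sigma$ and
\[
\eps(Nv-M)=2\eps N\sum_{l\ge1}a^l\big(\cosh(l\eps\sigma)-1\big)\to\sigma^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
Move the factors $e^{\eps MZ}$ out of the rows and columns of $\Pf\chi$ and into the measures. For the pair of atoms these factors cancel. By Lemma \ref{lem:weight}, the rescaled $\mu$, $\nu_s$, $\nu_t$ have densities and atoms that converge to those of $\tilde\mu$, $\tilde\nu_\sigma$, $\tilde\nu_{-\sigma}$. On $\mathcal C_N$ we also have $|1-z^2|\ge c\eps$, and $|\beta_s(z)|$, $|\beta_t(z)|$ are $O(1+|Z|)$.

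Choose $\delta$ so large that the negative term in Lemma \ref{lem:weight} exceeds the $y$-dependent term in $\Phi$ by at least $y^2/(1+V)$. For $|y|\le\pi/\eps\le C\eta^{-4}$,
\[
\frac{y^2}{1+V}\ge\tfrac12\min(y^2,\eta^{-2})\ge c|y|^{1/2}-1 .
\]
All remaining factors are at most the exponential of a polynomial in $\log(1+y^2)$. So each integration variable carries a factor $C_\delta e^{-c|y|^{1/2}}$, uniformly in $N$ and in $|\sigma|\le\delta-1$. By \eqref{had} and dominated convergence,
\[
(t-s)\Psi(d)\longrightarrow\mathcal S(\tilde b,\tilde\chi,\tilde\mu;\tilde\nu_\sigma,\tilde\nu_{-\sigma},\tilde\kappa).
\]
The Gaussian decay noted after Definition \ref{def:limit} lets us straighten the limiting contour to the line $\operatorname{Re}Z=-\delta_0$.

With $r$ held fixed, the left side is analytic in $\sigma$, uniformly bounded on the disc, and zero at $\sigma=0$. By Vitali's theorem and the maximum principle, $\eps\Psi(d)\to\wt\Psi(\xi)$ locally uniformly in $\sigma$, including at $\sigma=0$. In particular $\sigma$ may depend on $N$, as in the theorem.

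Fix $\xi$, and put $\mathcal X_N=\max_i(H_N^{(i)}-\xi_i)$ and $f(y)=\wt\Psi(\xi+y)$. By \eqref{PsiE},
\[
\E(y-\mathcal X_N)_+\to f(y)\qquad\text{for all }y\in\R .
\]
Replacing $\xi$ by $\xi+y$ multiplies $\tilde\chi(Z,W)$ by $e^{y(Z+W)}$ and adds $-2\sigma y$ to $\tilde\kappa$. Because of the Gaussian decay, $f$ is entire in $y$. When convex functions converge to a differentiable limit, their one-sided derivatives converge. Hence $\Pb(\mathcal X_N\le y)\to f'(y)$, and $y=0$ gives \eqref{limitF}.

It remains to check that no mass escapes. Since $f$ is nonnegative, nondecreasing and convex, $f'(-\infty)=0$. As $y\to+\infty$, every term of the series other than $\tilde\kappa$ itself has a variable on the line $\operatorname{Re}Z=-\delta_0$. The sum of those terms is $O(ye^{-(\delta_0-|\sigma|)y})$. So $f(y)-y$ is bounded as $y\to+\infty$; for $\sigma=0$, apply the maximum principle on a small circle. Thus $f'(+\infty)=1$. Taking $k=1$ shows that each $H_N^{(i)}$ is tight, and the theorem follows.\qed

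\section{The half-space KPZ fixed point}\label{sec:fp}

We recall \cite[Theorem 1.1]{DZ}. Let $X(i,j)$, $i\ge j$, be independent exponential variables, with rate $1$ off the diagonal and rate $\alpha$ on it. Let $X(\cdot\,;\cdot)$ denote the half-space passage time, including both endpoints. Take $\alpha=\frac12-2^{-4/3}\rho n^{-1/3}$ if $\rho\in\R$, and $\alpha=1$ if $\rho=-\infty$. Put $(\tau,T)_n=(\lfloor nT+2^{5/3}n^{2/3}\tau\rfloor,\lfloor nT\rfloor)$. Then
\[
\mathcal L_n(u,T';\tau,T)=\frac{X\big((u,T')_n;(\tau,T)_n\big)-4n(T-T')-2^{8/3}n^{2/3}(\tau-u)}{2^{4/3}n^{1/3}}
\]
converges in law to the continuous field $\mathcal L^\rho$, uniformly on compact subsets of $\{u,\tau\ge0,\ T'<T\}$.

Set $\eps_n=2^{-1/3}n^{-4/3}$, and consider the geometric model with
\[
a=e^{-1/n},\qquad r=e^{(1-2\alpha)/n},\qquad s=e^{\sigma\eps_n}.
\]
For finite $\rho$ we have $r=e^{\rho\eps_n}$. In all cases $rs\le1$ for large $n$. With $(i,j)=(\tau,T)_n+(1,1)$, define
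\[
\mathfrak h_n(\tau,T)=\eps_n\Big(G(i,j)-\frac{a(i+j)}{1-a}\Big).
\]

\begin{prop}\label{prop:fp}
The finite-dimensional distributions of $\mathfrak h_n$ on $\{\tau\ge0,\ T>0\}$ converge to those of $\mathfrak h_{\rho,\sigma}$.
\end{prop}

\begin{proof}
The variables $\omega_{i+1,j+1}=\lfloor nX(i,j)/2\rfloor$ have exactly the laws required in \eqref{rec}. Rounding changes the relevant passage times by $O(n)$. Also $a/(1-a)=n+O(1)$ and $n\eps_n\to0$. Therefore
\begin{equation}\label{var}
\mathfrak h_n(\tau,T)=\sup_{u\ge0}\big\{\mathfrak I_n(u)+\mathcal L_n(u,0;\tau,T)\big\}+o(1),
\end{equation}
where the error is bounded deterministically and
\[
\mathfrak I_n(u)=\eps_n\big(\mathcal I_{r,s}(l)-nl\big),\qquad l=\lfloor2^{5/3}n^{2/3}u\rfloor+1.
\]
On this scale $R_1$ and $R_2$ converge to $B_1$ and $B_2$ by the invariance principle, and $\eps_nY$ converges to $\mathsf Y$ in $[0,\infty]$. So $\mathfrak I_n\to\mathfrak I$ in law, locally uniformly, and $\mathfrak I_n$ is independent of $\mathcal L_n$. For every $U$, the suprema in \eqref{var} restricted to $u\le U$ thus converge jointly to the corresponding restricted suprema in \eqref{fp}.

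To control $u>U$, take an independent initial condition $\mathfrak I_n'$ with the same $r$ and with $\sigma'=-|\sigma|-3$. Let $\mathfrak h_n'$ be its evolution under the same weights. Theorem \ref{thm:limit} applies with $N=\lfloor nT\rfloor+1$, since $N(1-a)\to T$ and $\eps\sim\eps_nT^{-1/3}$. It shows that $\mathfrak h_n'(\tau,T)$ is tight.

Let $\widehat R$ be any of the rescaled walks, centered by its own mean. Kolmogorov's inequality on dyadic intervals shows that $\sup_u(|\widehat R(u)|-u)$ is tight. The rescaled drifts of $R_1,R_2$ are at most $2|\sigma|+o(1)$, and that of $R_1'$ is $2|\sigma|+6+o(1)$. Moreover $\mathcal I_{r,s'}\ge R_1'-Y'$, and $\eps_nY'$ is tight. Hence there is a tight sequence $\Theta_n$ such that, for all $u\ge0$,
\[
\mathfrak I_n(u)\le\big(2|\sigma|+3+o(1)\big)u+\Theta_n,\qquad \mathfrak I_n'(u)\ge\big(2|\sigma|+5-o(1)\big)u-\Theta_n .
\]
For large $n$, the supremum in \eqref{var} over $u>U$ is therefore at most $\mathfrak h_n'(\tau,T)+2\Theta_n-U+o(1)$. The supremum over $u\le1$ is tight. So the probability that the restriction to $u\le U$ changes the supremum tends to zero as $n\to\infty$ and then $U\to\infty$. The restricted suprema in \eqref{fp} increase to $\mathfrak h_{\rho,\sigma}$, which completes the proof.
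\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
For $T=1$ we have $N=n+1$ and $\eps/\eps_n\to1$. The points $(\tau_i,1)_n+(1,1)$ lie on the horizontal path from $(N,N)$ and satisfy the hypotheses of Theorem \ref{thm:limit}. That theorem and Proposition \ref{prop:fp} compute the same limit.
\end{proof}

\section{The process on the diagonal}\label{sec:diag}

A \emph{profile} is a nondecreasing integer sequence $g=(g_0,g_1,\dots)$. For $x\in[0,1/a)$ we define two Markov kernels on profiles, using independent $\Geom(ax)$ variables $\omega_k$:
\begin{align*}
U_x:&\quad f_0=g_0,&& f_k=\max(f_{k-1},g_k)+\omega_k\quad(k\ge1),\\
C_x:&\quad f_0=g_1+\omega_0,&& f_k=\max(f_0,g_{k+1})\quad(k\ge1).
\end{align*}
Products of kernels are read from left to right. One step of the chain $m\mapsto G(m+\cdot,m)$ is $T_r=C_rU_a$.

\begin{lem}\label{lem:inter}
We have $U_xU_y=U_yU_x$ and $T_rU_r=U_rT_0$.
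\end{lem}

\begin{proof}
The first identity is the known interchangeability of rows; we recall why it holds. Subtract $g_0$ and read the coordinates $1,\dots,n$ backwards as a partition. Then
\[
U_x(g,f)=(1-ax)^n(ax)^{c(f/g)},
\]
where $c(f/g)=\sum_k\big(f_k-\max(f_{k-1},g_k)\big)$ is the number of nonempty columns of the skew diagram $f/g$. So $U_xU_y(g,g')$ equals $(1-ax)^n(1-ay)^n$ times
\[
\sum_{g\subset f\subset g'}(ax)^{c(f/g)}(ay)^{c(g'/f)}.
\]
This sum is the dual stable Grothendieck polynomial of shape $g'/g$ in two variables, which is symmetric \cite{LP,GGL}.

The kernel $C_0$ deletes the first coordinate, so the definitions give $U_rC_0=C_rU_r$. Hence
\[
U_rT_0=U_rC_0U_a=C_rU_rU_a=C_rU_aU_r=T_rU_r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
Let $\iota_r$ be the law of the profile $((R_1(k)-Y)_+)_{k\ge0}$. Then $\mathcal I_{r,s}$ has law $\iota_rU_s$, and $\iota_0$ is the law of $R_1$.

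We claim that $\iota_rU_r=\iota_0$. If $rs=1$, then $\iota_r$ is concentrated on the zero profile and the claim is immediate. Otherwise, let $f$ be the output of $U_r$. Put $Y_k=f_k-R_1(k)+Y$ and $A_k=R_1(k)-R_1(k-1)$. Then $Y_0=Y$ and
\[
f_k-f_{k-1}=(A_k-Y_{k-1})_++\omega_k,\qquad Y_k=(Y_{k-1}-A_k)_++\omega_k .
\]
Since $ar=(a/s)(rs)$, Lemma \ref{lem:burke} and induction show that the increments of $f$ are independent $\Geom(a/s)$ variables. This proves the claim. By Lemma \ref{lem:inter},
\[
(\iota_rU_s)U_r=\iota_rU_rU_s=\iota_0U_s .
\]

Let $\Phi_m$ be multiplication by a bounded function $\varphi_m(g_0)$. It commutes with $U_r$, because $U_r$ preserves $g_0$. Using $U_r\mathbf 1=\mathbf 1$ and Lemma \ref{lem:inter} repeatedly, we get
\begin{align*}
\E\prod_{m=1}^n\varphi_m(G(m,m))&=\iota_rU_s\,T_r\Phi_1\cdots T_r\Phi_n\,U_r\mathbf 1\\
&=\iota_rU_sU_r\,T_0\Phi_1\cdots T_0\Phi_n\mathbf 1=\iota_0U_s\,T_0\Phi_1\cdots T_0\Phi_n\mathbf 1 .
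\end{align*}
The last expression does not involve $r$, which proves the first assertion. In Proposition \ref{prop:fp} the parameters $a$ and $s$ do not depend on $\rho$, so the second assertion follows by taking the limit.
\end{proof}

\appendix
\section{Evaluation in two small cases}

In both examples $d\ge0$ and $t=1/s$. In each variable, the only pole inside $\Gamma$ is a simple pole at $a$. By antisymmetry, only the term $n=0$ of \eqref{series} survives.

First take $N=1$ and $K=0$. Then $\chi(z,w)=(zw)^db(z,w)$, and
\[
\Psi(d)=d+1-v+\frac1{t-s}\Big(\frac{t-a}{1-at}(at)^{d+2}-\frac{s-a}{1-as}(as)^{d+2}\Big).
\]
So, for every $r$, the variable $G(1,1)$ is distributed as a sum of independent $\Geom(as)$ and $\Geom(at)$ variables. For $r=0$ this is the function $\psi(d,3)$ computed in \cite[Appendix A]{Zeng}.

Next take $N=0$, $p_1=(1,0)$ and the barrier $(\infty,d)$. Summing \eqref{chi} gives
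\[
\chi(z,w)=(zw)^d\,b(z,w)\,\beta_a(z)\beta_a(w)\,\frac{zw-ra}{1-ra}.
\]
Hence
\[
\Psi=d+1-v+\frac{ra}{1-ra}+\frac{1}{(t-s)(1-ra)}\Big(\frac{(t-a)(1-r/t)}{1-at}(at)^{d+2}-\frac{(s-a)(1-r/s)}{1-as}(as)^{d+2}\Big).
\]
This equals $\E(d+1-\mathcal I_{r,s}(1))_+$, as one checks from the generating function
\[
\E\,u^{\mathcal I_{r,s}(1)}=\frac{(1-as)(1-at)(1-rau)}{(1-asu)(1-atu)(1-ra)}.
\]

\end{document}
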